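# Fundamental solutions and local solvability for Hörmander's operators with vector fields differentiable only along themselves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L=\sum_{i=1}^nX_i^2+X_0$, where the $X_i$ are continuous vector fields satisfying Hörmander's condition of step $r$. Their coefficients are assumed differentiable only along the fields, up to the order needed to form the commutators. For $r\ge3$ the highest derivatives may have any modulus of continuity; for $r=2$ they are Hölder continuous. We construct a positive local fundamental solution with respect to a doubling measure, estimate its derivatives up to second order, and prove local solvability in $C_X^{2,\beta}$ for the optimal range of $\beta$. The measure can be taken to be Lebesgue measure if the modulus is Dini or the fields are Lipschitz. For general fields the Dini condition cannot be weakened.

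**Contents.** 1. Introduction. 2. Nonsmooth Hörmander's vector fields. 3. Geometric estimates. 4. The parametrix method. 5. The fundamental solution and local solvability of $L$. 6. Appendix. Examples and sharpness of the assumptions.

## 1. Introduction

**Object and main results**

Consider the operator
$$L=\sum_{i=1}^nX_i^2+X_0$$
in an open set $\Omega\subset\mathbb R^p$. Give $X_0$ weight two and the other fields weight one, and suppose that the commutators of weight at most $r$ span $\mathbb R^p$.

Bramanti, Brandolini, Manfredini and Pedroni [BBMP] built a local fundamental solution $\gamma$ of $L$, and bounded $\gamma$ and $X_i\gamma$, when $X_1,\dots,X_n\in C^{r-1,\alpha}$ and $X_0\in C^{r-2,\alpha}$, with $\alpha=1$ if $r=2$. These are their Assumptions A. With one more Euclidean derivative (their Assumptions B) they obtained second derivatives of $\gamma$ and local solvability in $C_X^{2,\beta}$ for $\beta<\alpha$.

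We prove such results without assuming any Euclidean derivative. Our Assumptions H, stated in §2, ask that the coefficients of $X_1,\dots,X_n$ have derivatives of weight $r-1$, and those of $X_0$ of weight $r-2$, *along the fields*. The highest derivatives have a modulus of continuity $\omega$. If $r\ge3$, then $\omega$ is arbitrary and we put $\alpha=1$. If $r=2$, then $\omega(t)=t^\alpha$ with any $\alpha\in(0,1]$. Such fields need not be Lipschitz, and their integral curves need not be unique. We call $\beta$ *admissible* if $0<\beta<1$ and $\beta\le\alpha$.

Let $d$ be the distance induced by the fields and $B(x,t)$ its balls. Our main result, Theorem 5.1, gives near each point a neighborhood $U$ of diameter at most $\rho$, a doubling measure $\mu$, and a kernel $\gamma$ with the following properties. Put
$$\phi_j(x,y)=\int_{d(x,y)}^{2\rho}\frac{t^{j-1}}{\mu(B(x,t))}\,dt .\tag{1.1}$$
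Then
$$0<\gamma\le C\phi_2,\qquad |X_i\gamma|\le C\phi_1,\qquad |X_iX_j\gamma|+|X_0\gamma|\le \frac{C}{\mu(B(x,d(x,y)))}\tag{1.2}$$
for $i,j\ge1$. The second derivatives satisfy the corresponding Hölder estimates with every admissible exponent. For admissible $\beta$ and $f\in C_X^\beta(U)$, the function $u=-\int_U\gamma(\cdot,y)f(y)\,d\mu(y)$ solves $Lu=f$ and belongs to $C^{2,\beta}_{X,loc}(U)$.

One would like $\mu$ to be Lebesgue measure, as in [BBMP]. This can be arranged if the fields are Lipschitz, or if
$$\int_0^1\frac{\omega(t)}t\,dt<\infty\tag{1.3}$$
(Theorem 5.2). In general it cannot. For every $r\ge3$ and every modulus violating (1.3), some operator satisfying Assumptions H has no fundamental solution with respect to Lebesgue measure that is locally bounded off the diagonal (Theorem 6.3). The restriction $\beta\le\alpha$ for $r=2$ is also necessary (Example 6.4).

In particular, the estimates and the solvability theorem of [BBMP] hold for $X_i\in C^{r-1}$ and $X_0\in C^{r-2}$ when $r\ge3$, and with every $\beta<1$ (Corollary 5.3). Moreover $\gamma$ is positive also when there is a drift.

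We do not decide whether $\mu$ can be singular. We also do not treat $L^p$ estimates or the regularity of arbitrary solutions.

**Comparison with the literature**

For smooth fields the theory is due to Folland [Fo], Rothschild and Stein [RS], Sánchez-Calle [SC], and Nagel, Stein and Wainger [NSW]. Its geometric part was extended to fields of finite Euclidean regularity in [BBP1, BBP2].

Fields with only intrinsic regularity arise in the Levi equation [CLM] and on intrinsic graphs [ASV]. Manfredini [Ma] constructed fundamental solutions for certain such systems of step two with a special structure. Montanari and Morbidelli [MM] proved a ball-box theorem for horizontally regular fields of any step that are also $C^1$, and pointed out the interest of removing the $C^1$ hypothesis. Operators with rough coefficients built on smooth fields are studied in [BZ] and, under Dini conditions, in [Fa]. For Kolmogorov chains with Hölder drift see [CM, CHM]; the hypotheses there use the triangular structure and are not special cases of ours.

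The measure $\mu$ plays the part of the adjoint solution in the estimates of Bauman [Ba] and Escauriaza [Es] for nondivergence elliptic operators. In that setting too, Dini-type conditions restore the classical bounds [HK].

**Strategy and plan**

In §2 we lift the fields, following the idea of [RS]. In place of exponential coordinates we use the Taylor polynomial of the coordinate map, written with Chen's iterated integrals [Ch]. This needs neither uniqueness of flows nor Euclidean derivatives. Section 3 gives the metric estimates.

In §4 we build a parametrix one scale at a time and, as in [BBMP], integrate out the lifted variables. The error at scale $\delta$ has relative size $\omega(\delta)$. These sizes need not be summable, so Levi's pointwise iteration is not available. We arrange instead that each error annihilates constants. Their sum $R$ is then small on Hölder spaces, by a familiar mechanism (compare [Le]). The measure $\mu$ solves $\mu=dx+R^*\mu$ and is an infinite product, reminiscent of the Riesz products in [FKP]. We estimate the kernel of $(I-R)^{-1}$ relative to $\mu$. Section 5 deduces the main theorems, and §6 contains the examples.

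## 2. Nonsmooth Hörmander's vector fields

All statements are local near a fixed $x_0\in\Omega$. Radii are small, and neighborhoods are shrunk when necessary.

Let $X_0,\dots,X_n$, $n\ge1$, be continuous vector fields. Put $p_0=2$ and $p_i=1$ for $i\ge1$. For a word $I=(i_1,\dots,i_k)$, possibly empty, let $|I|=\sum p_{i_j}$ and $X_I=X_{i_1}\cdots X_{i_k}$, and let $X_{[I]}$ be the iterated commutator.

For continuous $f$ and $g$, we write $X_if=g$ if $(f\circ\sigma)'=g\circ\sigma$ for every integral curve $\sigma$ of $X_i$. By Peano's theorem this determines $g$. The chain rule holds, and the relation is stable under uniform limits. A *solution* of $Lu=f$ has continuous derivatives $X_Iu$ for $|I|\le2$ and satisfies the equation pointwise.

An *arc* is an integral curve of some $\pm X_i$. If its duration is $t$, its *length* is $t^{1/p_i}$. A *path* is a continuous curve made of at most countably many consecutive arcs, whose junction times have finitely many accumulation points. Its length is the sum of the lengths of its arcs. Let $d(x,y)$ be the infimum of the lengths of paths from $x$ to $y$. Locally $|x-y|\le Cd(x,y)$. We write $C_X^\beta$ for the Hölder space of $d$, and $\|u\|_{C_X^{2,\beta}}=\sum_{|I|\le2}\|X_Iu\|_{C_X^\beta}$.

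A *modulus* is a concave nondecreasing function $\omega\not\equiv0$ with $\omega(0)=\omega(0+)=0$. Thus $t\le C\omega(t)$ for $t\le1$.

**Definition 2.1.** We write $f\in\mathcal C^{k,\omega}$ if $X_If$ is continuous and bounded for $|I|\le k$, and
$$|X_If(a)-X_If(b)|\le C\omega(d(a,b))\qquad(|I|=k),\tag{2.1}$$
$$|X_If(a)-X_If(b)|\le Cs\,\omega(s)\qquad(|I|=k-1).\tag{2.2}$$
In (2.2), $a$ and $b$ are the ends of an arc of $\pm X_0$ of length $s$.

Condition (2.2) is the usual half derivative along the drift, as in [PPP]. It is void if $X_0=0$.

**Assumptions H.** For some integer $r\ge2$ and some modulus $\omega$, the coordinate map $\iota(x)=x$ belongs to $\mathcal C^{r,\omega}$. The vectors $X_{[I]}\iota$, $|I|\le r$, defined by expanding the commutators, span $\mathbb R^p$ at each point. If $r=2$, then $\omega(t)=t^\alpha$ with $0<\alpha\le1$. If $r\ge3$, we put $\alpha=1$.

Note that $X_i\iota$ is the coefficient vector of $X_i$. For $r\ge3$, condition (2.1) amounts locally to continuity.

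We shall use three elementary facts.

* $X_J$ maps $\mathcal C^{k,\omega}$ into $\mathcal C^{k-|J|,\omega}$.
* For $k\ge1$, summing increments over arcs shows that $\mathcal C^{k,\omega}$ is contained in the class of order $k-1$ with modulus $t$, hence in $\mathcal C^{k-1,\omega}$.
* If $F$ is smooth, then
$$X_I(F\circ f)=\sum D^lF(f)[X_{J_1}f,\dots,X_{J_l}f],\tag{2.3}$$
where the sum runs over the partitions of $I$ into subwords. Hence composition with smooth maps preserves $\mathcal C^{k,\omega}$.

The next lemma holds for any system of continuous fields.

**Lemma 2.2.** Let $f\in\mathcal C^{k,\omega}$ satisfy $X_If(a)=0$ for all $|I|\le k$. Then $|f|\le C\delta^k\omega(\delta)$ on $B(a,\delta)$. If $k\ge1$, then $f$ is $d$-Lipschitz there with constant $C\delta^{k-1}\omega(\delta)$.

*Proof.* The case $k=0$ is (2.1). For $k\ge1$, join two points of $B(a,\delta)$ by an almost shortest path, which stays in $B(a,3\delta)$. On an arc of $\pm X_i$, $i\ge1$, of length $s$, the increment of $f$ is at most $Cs\delta^{k-1}\omega(\delta)$, by induction applied to $X_if$. On an arc of $\pm X_0$ it is at most $Cs^2\delta^{k-2}\omega(\delta)$ if $k\ge2$, and at most $Cs\,\omega(s)$ if $k=1$. Summing gives the Lipschitz bound, and the other bound follows. ∎

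Let $\mathcal T$ be the free associative algebra on $e_0,\dots,e_n$ modulo the words of weight greater than $r$. Let $\mathbb G\subset\mathcal T$ be the exponential of the Lie algebra generated by the $e_i$. In graded exponential coordinates $\mathbb G=\mathbb R^N$, and $u_j$ has degree $a_j\le r$ for the dilations $D_\lambda$. Put $Q=\sum a_j\ge3$, and fix a homogeneous norm $\|\cdot\|$. Let $Y_i$ be the left invariant field of $e_i$, and $\mathcal L=\sum_{i\ge1}Y_i^2+Y_0$.

As an element of $\mathcal T$, a point $u\in\mathbb G$ is $\sum_{|I|\le r}s_I(u)e_I$, where $s_I$ is a polynomial homogeneous of degree $|I|$. The operator $Y_I$ acts on this element by right multiplication by $e_I$. Hence, for every linear combination $\Psi$ of the $s_I$,
$$Y_Is_J(0)=\delta_{IJ},\qquad \Psi(vu)=\sum_{|I|\le r}Y_I\Psi(v)\,s_I(u).\tag{2.4}$$

**Theorem 2.3 (Lifting and approximation).** Let $m=N-p$. Near $\xi_0=(x_0,0)\in\mathbb R^{p+m}$ there are fields
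$$\widetilde X_i=X_i+c_i(x,h)\cdot\partial_h,$$
with $c_i$ smooth, for which the coordinate map $\iota$ of $\mathbb R^N$ is in $\mathcal C^{r,\omega}$. For $\zeta$ near $\xi_0$, the map
$$\Psi_\zeta(u)=\sum_{|I|\le r}\widetilde X_I\iota(\zeta)\,s_I(u)$$
is a diffeomorphism near $0$. Its inverse $\Theta_\zeta$ is defined on a fixed neighborhood of $\xi_0$, and all its derivatives are bounded and continuous in $\zeta$. For smooth $F$ on $\mathbb G$ and $|I|\le r$,
$$\widetilde X_I(F\circ\Theta_\zeta)(\zeta)=Y_IF(0),\tag{2.5}$$
$$|\widetilde X_I(F\circ\Theta_\zeta)-(Y_IF)\circ\Theta_\zeta|\le C\delta^{r-|I|}\omega(\delta)\quad\text{on }\widetilde B(\zeta,\delta).\tag{2.6}$$
The difference in (2.6) is in $\mathcal C^{r-|I|,\omega}$. If $|I|<r$, its Lipschitz constant on this ball is at most $C\delta^{r-|I|-1}\omega(\delta)$. The constants are uniform in $\zeta$ and for $F$ in bounded subsets of $C^\infty$.

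Here and below, a tilde refers to the lifted fields.

*Proof.* Let $\Lambda'=\sum X_I\iota(x_0)s_I:\mathbb G\to\mathbb R^p$. By (2.4), $Y_{[I]}\Lambda'(0)=X_{[I]}\iota(x_0)$, so $\Lambda'$ is a submersion at $0$. Complete it by a linear map $\Lambda''$ to a local diffeomorphism $\Lambda=(\Lambda',\Lambda'')$, and put $c_i=(Y_i\Lambda'')\circ\Lambda^{-1}$.

We have $\widetilde X_Ix=X_Ix$ and $\widetilde X_ih=c_i\circ\iota$, while $Y_i\Lambda''=c_i\circ\Lambda$. Induction on the weight, using (2.3), gives $\iota\in\mathcal C^{r,\omega}$ and
$$\widetilde X_I\iota(\xi_0)=Y_I\Lambda(0)\qquad(|I|\le r).$$
Since the $Y_{[I]}(0)$ span, $d\Psi_{\xi_0}(0)=d\Lambda(0)$ is invertible. The polynomials $\Psi_\zeta$ depend continuously on $\zeta$, so the inverse function theorem gives the assertions on $\Theta_\zeta$.

By (2.4), $\widetilde X_I\iota(\zeta)=Y_I\Psi_\zeta(0)$. Composing both $\iota$ and $\Psi_\zeta$ with $F\circ\Theta_\zeta$ and using (2.3) gives (2.5). By (2.5), the difference in (2.6) vanishes at $\zeta$ together with its derivatives of weight at most $r-|I|$. Lemma 2.2 completes the proof. ∎

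## 3. Geometric estimates

**Proposition 3.1.** Near $\xi_0$ we have $\widetilde d(\zeta,\xi)\simeq\|\Theta_\zeta(\xi)\|$. Consequently $|\widetilde B(\zeta,\delta)|\simeq\delta^Q$, and $d(x,y)\le C|x-y|^{1/r}$ near $x_0$.

*Proof.* By (2.5), the $j$-th component of $\Theta_\zeta$ vanishes at $\zeta$ with its derivatives of weight less than $a_j$. Lemma 2.2, with order $a_j-1$ and modulus $t$, gives $\|\Theta_\zeta(\xi)\|\le C\widetilde d(\zeta,\xi)$.

Conversely, let $u=\Theta_\zeta(\xi)$ and $s=\|u\|$. By Chow's theorem on $\mathbb G$ and homogeneity, $u$ is reached from $0$ by finitely many arcs of the $\pm Y_i$, of total length at most $Cs$. Starting from $\zeta$, follow arcs of the corresponding $\pm\widetilde X_i$ for the same times, and call the endpoint $\zeta_1$. Apply Lemma 2.2 to the function $(\eta,v)\mapsto\eta-\Psi_\zeta(v)$ and the fields $\widetilde X_i+Y_i$ on the product space. It gives $|\zeta_1-\xi|\le Cs^r\omega(s)$. Hence, for small $s$,
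$$\|\Theta_{\zeta_1}(\xi)\|\le C|\zeta_1-\xi|^{1/r}\le s/2 .$$
Iterating produces a path from $\zeta$ to $\xi$ of length at most $2Cs$.

The volume estimate follows. Lifted paths project to paths of the same length, which gives the last assertion. ∎

A path of length $\ell$ from $y$ to $y'$ lifts from every $(y,h)$, by solving an ODE that is smooth in $h$. If the lift ends at $(y',\tau(h))$, then $\tau$ is a diffeomorphism onto its image, and
$$\widetilde d\big((y,h),(y',\tau(h))\big)\le\ell,\qquad |D\tau-\mathrm{Id}|\le C\ell.\tag{3.1}$$

Put $V(x,\delta)=|B(x,\delta)|$. In either space, let $\|g\|_\delta=\sup|g|+\delta\operatorname{Lip}(g)$, where the Lipschitz constant refers to $d$ or $\widetilde d$.

**Proposition 3.2.** There is $\nu>0$ such that, for small radii and $\lambda\ge1$,
$$V(x,2\delta)\le CV(x,\delta),\qquad V(x,\lambda\delta)\ge c\lambda^\nu V(x,\delta).\tag{3.2}$$
If $g$ is supported in $\widetilde B((x,h),\delta)$, then
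$$\Big\|\int g(\cdot,h')\,dh'\Big\|_\delta\le \frac{C\delta^Q}{V(x,\delta)}\,\|g\|_\delta.\tag{3.3}$$

*Proof.* Let $m(y,\delta)$ be the measure of the fiber of $\widetilde B((x,h),\delta)$ over $y$. It vanishes unless $y\in B(x,\delta)$. For such $y$, and for $y'\in B(x,2\delta)$, (3.1) gives $m(y,\delta)\le Cm(y',4\delta)$. Integrating in $y'$, we get
$$m(y,\delta)\,V(x,2\delta)\le C\delta^Q .$$
Integrating this in $y$ proves doubling. The same inequality gives the supremum bound in (3.3). The Lipschitz bound follows after the substitution $h'\mapsto\tau(h')$ in one of the two fibers.

Finally, $d$ is continuous, so small spheres are nonempty. Thus $B(x,4\delta)\setminus B(x,\delta)$ contains a ball of radius $\delta$. Doubling and iteration give the second inequality in (3.2). ∎

Write $\theta_\zeta=D_{1/\delta}\circ\Theta_\zeta$ for the chart at scale $\delta$.

**Proposition 3.3.** Fix $A'\ge1$, and let $\delta$ be small.

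(i) The map $\theta_\zeta$ is bounded and $C/\delta$-Lipschitz on $\widetilde B(\zeta,A'\delta)$. On this ball, for $|I|\le2$ and $\|F\|_{C^3}\le1$,
$$\delta^{|I|}\widetilde X_I(F\circ\theta_\zeta)=(Y_IF)\circ\theta_\zeta+\mathcal E,$$
where $|\mathcal E|\le C\omega(\delta)$ and $|\mathcal E(\xi)-\mathcal E(\xi')|\le C(\omega(\delta)t/\delta+t^\alpha)$, with $t=\widetilde d(\xi,\xi')$.

(ii) If $\widetilde d(\zeta,\zeta_0)\le A'\delta$, then $\theta_\zeta\circ\theta_{\zeta_0}^{-1}(u)=\theta_\zeta(\zeta_0)\cdot T(u)$, where $T-\mathrm{id}=O(\omega(\delta))$ in every $C^l$ norm on every fixed compact set.

*Proof.* (i) For $F=u_j$, the error $\mathcal E$ is $\delta^{|I|-a_j}$ times the difference in (2.6). Since $a_j\le r$, Theorem 2.3 gives both bounds. The term $t^\alpha$ is needed only when $|I|=r=2$. In particular $\delta^{p_i}\widetilde X_i\theta_\zeta$ is bounded, which gives the Lipschitz bound for $\theta_\zeta$. The case of general $F$ follows from (2.3).

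(ii) Let $v=\Theta_\zeta(\zeta_0)$. By (2.4),
$$\Psi_{\zeta_0}(D_\delta u)-\Psi_\zeta(v\,D_\delta u)=\sum_I\big[\widetilde X_I\iota(\zeta_0)-Y_I\Psi_\zeta(v)\big]\,\delta^{|I|}s_I(u).$$
By (2.6) with $F=\Psi_\zeta$, this is $O(\delta^r\omega(\delta))$ in $C^l$. Applying the smooth map $v^{-1}\cdot\Theta_\zeta$ gives
$$v^{-1}\cdot\Theta_\zeta\big(\Psi_{\zeta_0}(D_\delta u)\big)=D_\delta u+O(\delta^r\omega(\delta))$$
in $C^l$. The dilation $D_{1/\delta}$ costs at most a factor $\delta^{-r}$. ∎

**Remark 3.4.** Under Assumptions A of [BBMP], $d$ is locally equivalent to the distance used there. By [BBP1], that distance is locally equivalent to the distance $d_1$ defined by curves $\sigma'=\sum_{i=0}^n\lambda_i(t)X_i(\sigma)$ on $[0,1]$ with $|\lambda_i|\le\delta^{p_i}$. Clearly $d_1\le Cd$. Conversely, the functions $\widetilde X_I\Theta_\zeta^j$ with $|I|<a_j$ are now $C^1$ and vanish at $\zeta$. Integrating them successively along the lift of $\sigma$ gives $\|\Theta_\zeta\|\le C\delta$ at its endpoint. Hence $d\le Cd_1$.

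## 4. The parametrix method

We identify kernels with integral operators for Lebesgue measure. Vector fields act on the first variable of a kernel.

### 4.1. The parametrix at one scale

Consider the following conditions on a kernel $K$. It vanishes for $d(x,y)\ge A\delta$, and, for $t=d(x,x')\le\delta$,
$$\|K(x,\cdot)\|_\delta\le\frac{CM}{V(x,\delta)},\qquad \|K(x,\cdot)-K(x',\cdot)\|_\delta\le\frac{C(Mt/\delta+t^\alpha)}{V(x,\delta)}.\tag{4.1}$$

**Proposition 4.1.** There is $A\ge1$ with the following property. For each small $\delta$ there are smooth kernels $P^\delta,S^\delta$ and a kernel $E^\delta$, defined near $x_0$, such that
$$LP^\delta=S^\delta-S^{\delta/2}+E^\delta,\qquad S^\delta1=1,\qquad P^\delta1=E^\delta1=0.\tag{4.2}$$
The kernels $S^\delta$ and $\delta^{|I|-2}X_IP^\delta$, $|I|\le2$, satisfy (4.1) with $M=1$. The kernel $E^\delta$ satisfies (4.1) with $M=\omega(\delta)$.

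*Proof.* *Step 1: the group.* By [Fo, Theorem 2.1] there is a locally integrable $\Gamma$, smooth outside $0$ and homogeneous of degree $2-Q$, with $\mathcal L\Gamma=-\Delta_0$. Here $\Delta_0$ is the Dirac mass. Fix $0\le\psi\in C_0^\infty(\mathbb G)$ equal to one near $0$. Subtract a test function from $\psi\Gamma$ to get a function $G$ with $\int G=0$. Then $\mathcal LG=-\Delta_0+F_0$, where $F_0\in C_0^\infty$ and $\int F_0=1$. By homogeneity of $\Gamma$, the function $F_1=G-2^{Q-2}G\circ D_2$ is in $C_0^\infty$, and
$$\int F_1=0,\qquad \mathcal LF_1=F_0-2^QF_0\circ D_2.\tag{4.3}$$

*Step 2: the lifted space.* We average over the freezing point $\zeta$. Let
$$\pi(\xi,\zeta)=\frac{\psi(\theta_\zeta\xi)}{\int\psi(\theta_{\zeta'}\xi)\,d\zeta'} .$$
The denominator is comparable to $\delta^Q$ by Proposition 3.1. For $F\in C_0^\infty(\mathbb G)$ define
$$\mathcal A^\delta[F](\xi,\eta)=\int\pi(\xi,\zeta)\,F\big((\theta_\zeta\eta)^{-1}\theta_\zeta\xi\big)\,|\det D\theta_\zeta(\eta)|\,d\zeta .$$
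This kernel is smooth, is supported where $\widetilde d(\xi,\eta)\le C\delta$, and satisfies $\mathcal A^\delta[F]1=\int F$.

Fix $\zeta_0$ within distance $C\delta$ of $\xi$ and $\eta$, and put $u=\theta_{\zeta_0}\xi$, $v=\theta_{\zeta_0}\eta$. By Proposition 3.3(ii),
$$(\theta_\zeta\eta)^{-1}\theta_\zeta\xi=T(v)^{-1}T(u),\qquad |\det D\theta_\zeta(\eta)|=|\det DT(v)|\,|\det D\theta_{\zeta_0}(\eta)| .$$
Moreover, all $u$-derivatives of $\pi$ are $O(\delta^{-Q})$, and $\int\pi\,d\zeta=1$. Therefore
$$\mathcal A^\delta[F](\xi,\eta)=\big[F(v^{-1}u)+\omega(\delta)H(u,v)\big]\,|\det D\theta_{\zeta_0}(\eta)|,\tag{4.4}$$
with $H$ bounded in every $C^l$. The determinant is $\delta^{-Q}$ times a bounded Lipschitz function.

Put $\widetilde S^\delta=\mathcal A^\delta[F_0]$ and $\widetilde P^\delta=\delta^2\mathcal A^\delta[F_1]$. Apply Proposition 3.3(i) to the bracket in (4.4) and to its $v$-derivatives. It shows that $\widetilde S^\delta$ and $\delta^{|I|-2}\widetilde X_I\widetilde P^\delta$ satisfy the lifted version of (4.1) with $M=1$. It also shows that $\widetilde L\widetilde P^\delta$ has principal part $(\mathcal LF_1)(v^{-1}u)|\det D\theta_{\zeta_0}|$. By (4.3), and by (4.4) at the scales $\delta$ and $\delta/2$, this is also the principal part of $\widetilde S^\delta-\widetilde S^{\delta/2}$. Hence $\widetilde L\widetilde P^\delta-\widetilde S^\delta+\widetilde S^{\delta/2}$ satisfies the lifted (4.1) with $M=\omega(\delta)$.

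*Step 3: descent.* Fix $\varphi\in C_0^\infty(\mathbb R^m)$ with small support and integral one. Define $P^\delta$ and $S^\delta$ by
$$K(x,y)=\iint\varphi(h)\,\widetilde K\big((x,h),(y,h')\big)\,dh'\,dh .$$
This operation preserves (4.1). To see this, apply (3.3) to the inner integral; to compare $x$ with $x'$, first substitute $h\mapsto\tau(h)$ as in (3.1). The same holds if $\varphi$ is replaced by a bounded $\widetilde d$-Lipschitz function of $(x,h)$ that vanishes for $h\notin\operatorname{supp}\varphi$.

For smooth $g$ and $|I|\le2$, integration by parts in $h$ gives
$$X_I\int\varphi g\,dh=\int\Big(\varphi\,\widetilde X_Ig+\sum_{|J|<|I|}\varphi_{I,J}\,\widetilde X_Jg\Big)dh .$$
Each $\varphi_{I,J}$ is a sum of smooth functions and of derivatives $\widetilde X_i$, $i\ge1$, of smooth functions. So it is $\widetilde d$-Lipschitz. For $g=\widetilde P^\delta(\cdot,\eta)$, the lower order terms gain a factor $\delta\le C\omega(\delta)$. Defining $E^\delta$ by the first identity in (4.2), we obtain all the assertions. ∎

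### 4.2. The error operator

Fix a large integer $J$ and then a small $\rho>0$, to be chosen below. Let $\chi=S^{\rho/(2A)}1_{B(x_0,3\rho/2)}$. This function is smooth, equals one on $B(x_0,\rho)$, and vanishes outside $B(x_0,2\rho)$. By (4.1) it is bounded and has modulus of continuity $C(t/\rho+t^\alpha)$. Let $\chi'$ be a $1/\rho$-Lipschitz cutoff, equal to one on $B(x_0,(A+2)\rho)$ and vanishing outside $B(x_0,(A+3)\rho)$. Define
$$P_0=\sum_{j=0}^JP^{2^j\rho}\chi',\qquad R_0=\chi\Big(S^{2^J\rho}+\sum_{j=0}^JE^{2^j\rho}\Big)\chi',$$
$$P_k=P^{2^{-k}\rho},\qquad R_k=\chi E^{2^{-k}\rho}\qquad(k\ge1).$$

*From now on distances are measured in units of $\rho$.* Put $\delta_k=2^{-k}$, $V_k(x)=V(x,\delta_k)$, $\|\cdot\|_k=\|\cdot\|_{\delta_k}$ and $A_1=A+6$. We work on $\mathcal M=\overline B(x_0,2A_1)$, and write $C^\beta=C_X^\beta(\mathcal M)$, with seminorm $[\cdot]_\beta$. Finally, let
$$\lambda_k(t)=t/\delta_k+(k+1)^2t^\alpha .$$

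A *bump of scale $k$ at $x$* is a function $b$ vanishing outside $B(x,A_1\delta_k)$, with $\|b\|_k\le1/V_k(x)$, and with $\int b=0$ if $k\ge1$. A kernel $K$ has *scale $k$ and size $M$* if
$$\frac{K(x,\cdot)}M\qquad\text{and}\qquad\frac{K(x,\cdot)-K(x',\cdot)}{M\lambda_k(t)}\quad(0<t=d(x,x')\le\delta_k)$$
are bumps of scale $k$ at $x$.

By Proposition 4.1, for $x\in B(x_0,2)$ the kernels $\delta_k^{|I|-2}X_IP_k$ have scale $k$ and size bounded independently of $k$. Using also (3.2), we see that $R_k$ has scale $k$ and size $\varepsilon_k$, where
$$\varepsilon_0=C2^{-\nu J}+C_J\big(\omega(2^J\rho)+\rho^\alpha\big),\qquad \varepsilon_k=C\big(\omega(\rho\delta_k)+\rho^\alpha(k+1)^{-2}\big)\quad(k\ge1).\tag{4.5}$$
Thus $\varepsilon_k\to0$. Choosing $J$ and then $\rho$, we can make $\varepsilon=\sup_k\varepsilon_k$ as small as we wish. The smallness required below depends only on $A$, $\alpha$ and the doubling constant.

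**Lemma 4.2.** Let $\beta$ be admissible. For $k\ge l\ge1$, let $K_k$ have scale $k$ and size $M$ at the points of a set $D$. Let $D^+$ be the $A_1\delta_l$-neighborhood of $D$. Then
$$\sup_D|K_kf|\le CM\delta_k^\beta[f]_{\beta,D^+},\qquad\Big[\sum_{k\ge l}K_kf\Big]_{\beta,D}\le C_\beta M[f]_{\beta,D^+}.$$
The second bound also holds for partial sums.

*Proof.* Subtract $f(x)$ from $f$ inside the integrals. This gives the first bound, and also
$$|K_kf(x)-K_kf(x')|\le CM\delta_k^\beta\min\{1,\lambda_k(t)\}\,[f]_{\beta,D^+}.$$
For $t\le1$, the sum of $\delta_k^\beta\min\{1,\lambda_k(t)\}$ over $k$ is at most $C_\beta(t^\beta+t^\alpha)\le 2C_\beta t^\beta$. For $t>1$ use the first bound. ∎

Each single kernel of scale $k\ge0$ also maps bounded functions into $C^\beta$, with norm at most $C_kM$. Therefore $P=\sum P_k$ maps $C^\beta$ boundedly into $C_X^{2,\beta}(B(x_0,2))$, and $R=\sum R_k$ is bounded on $C^\beta$. The series for $X_IPf$, $|I|\le2$, and for $Rf$ converge uniformly. We now sum (4.2). Since $S^\delta f\to f$ and $\chi S^{\rho/2}(1-\chi')=0$, we obtain
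$$\chi LPf=Rf-\chi f.\tag{4.6}$$

**Proposition 4.3.** If $\varepsilon$ is small, then $I-R$ is invertible on $C^\beta$ for every admissible $\beta$.

*Proof.* Let $\beta_0=\alpha/2$. For small $\varepsilon$, the operator $R$ and all its partial sums have norm at most $1/2$ on $C^{\beta_0}$.

Given $\beta$, split $R=R_{\le l}+R_{>l}$. The first term is compact on $C^\beta$. For large $l$, the second has norm at most $1/2$ on both $C^\beta$ and $C^{\beta_0}$, by Lemma 4.2. So $I-R$ is Fredholm of index zero on $C^\beta$. If $\Phi=R\Phi$, then $\Phi=(I-R_{>l})^{-1}R_{\le l}\Phi$ belongs to $C^{\beta_0}$, and hence $\Phi=0$. ∎

### 4.3. The measure $\mu$

For a measure $\mu$, write $R_k^*\mu(y)=\int R_k(x,y)\,d\mu(x)$ and $\mu_k(x)=\mu(B(x,\delta_k))$.

**Proposition 4.4.** If $\varepsilon$ is small, there is a positive measure $\mu$ such that the functions
$$w_0=1,\qquad w_{k+1}=w_k+R_k^*\mu$$
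converge weakly to $\mu$ and satisfy
$$w_{k+1}=w_k(1+q_k),\qquad\|q_k\|_k\le\min\{C\varepsilon_k,\tfrac14\},\qquad \mu_k(x)\simeq w_k(x)V_k(x).\tag{4.7}$$
In particular, $\mu$ is doubling.

*Proof.* Fix an integer $l_1$ and $s\in[0,1]$. Temporarily replace $R_k$ by $sR_k$ for $k\le l_1$, and by $0$ for $k>l_1$. The equation $w=1+R^*w$ then has a unique solution in $C(\mathcal M)$. Indeed, $R^*$ is compact, and $I-R^*$ is injective because $I-R$ maps $C^{\beta_0}$ onto itself. The solution depends continuously on $s$ and equals one near the boundary of $\mathcal M$. Extend it by one, and define $w_k$ and $q_k$ from $\mu=w\,dx$.

Suppose that $\|q_k\|_k\le1/4$ for all $k$, as is the case for $s=0$. Then $w=w_{l_1+1}>0$. Summing the Lipschitz constants of the functions $\log(1+q_j)$, $j<k$, gives
$$w_k(x)\le e^{d(x,y)/\delta_k}\,w_k(y).\tag{4.8}$$
Let $Z$ be the supremum of $\mu_k(x)/(w_k(x)V_k(x))$ over $k\ge0$ and $x\in\mathcal M$. It is finite because of the truncation.

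Let $\vartheta$ be a $\delta_k^{-1}$-Lipschitz cutoff, equal to one on $B(x,\delta_k)$ and vanishing outside $B(x,2\delta_k)$. Then
$$\int\vartheta\,d\mu=\int\vartheta w_k\,dx+\sum_{l\ge k}\int R_l\vartheta\,d\mu .$$
For $l\ge k$ we have $|R_l\vartheta|\le C\varepsilon2^{k-l}$, and $R_l\vartheta$ is supported in $B(x,(A_1+2)\delta_k)$. Cover this support by boundedly many balls of radius $\delta_k$ and use (4.8). We get
$$\Big|\int\vartheta\,d\mu-\int\vartheta w_k\,dx\Big|\le C\varepsilon Z\,w_k(x)V_k(x).$$
Hence $Z\le C+C\varepsilon Z$, so $Z\le2C$ for small $\varepsilon$. The same inequality then gives $\int\vartheta\,d\mu\ge c\,w_k(x)V_k(x)$. Since $w_k\simeq w_{k+1}$, we conclude that $\mu_k\simeq w_kV_k$.

The size and Lipschitz bounds on $R_k(x,\cdot)$, together with (4.8), now give
$$\|q_k\|_k=\|R_k^*\mu/w_k\|_k\le C\varepsilon_k\le1/8 .$$
By continuity in $s$, all these bounds hold for $s=1$, uniformly in $l_1$.

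Let $l_1\to\infty$ along a subsequence for which the measures converge weakly to some $\mu$. Each $w_k$ converges uniformly, so (4.7) and (4.8) persist. For $f\in C^{\beta_0}$, the uniform convergence of $\sum R_kf$ gives $\int f\,d\mu=\int f\,dx+\int Rf\,d\mu$. Therefore $\int fw_k\,dx\to\int f\,d\mu$. The masses of the $w_k$ on $\mathcal M$ are bounded, so $w_k\,dx\to\mu$ weakly. ∎

As in Proposition 3.2, $\mu$ also satisfies the reverse doubling inequality. In particular it has no atoms.

The next lemma says that solutions of the adjoint equation have Hölder continuous densities with respect to $\mu$.

**Lemma 4.5.** Let $b_k$, $k\ge0$, be functions with $\|b_k/w_{k+1}\|_k\le M\delta_k^{1/2}$. If $\varepsilon$ is small, there is $v$ with $\|v\|_{C^{1/2}}\le CM$ such that
$$\int(f-Rf)\,v\,d\mu=\sum_k\int fb_k\,dx\tag{4.9}$$
for every admissible $\beta$ and every $f\in C^\beta$.

*Proof.* We look for $v=\sum_{k\ge0}z_k$ with $\|z\|_*=\sup_k\delta_k^{-1/2}\|z_k\|_k<\infty$. Put $v_k=\sum_{j<k}z_j$. Then
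$$|v-v_k|\le C\delta_k^{1/2}\|z\|_*,\qquad\operatorname{Lip}(v_k)\le C\delta_k^{-1/2}\|z\|_*,\qquad\|v\|_{C^{1/2}}\le C\|z\|_* .$$
We impose the equations
$$v_{k+1}w_{k+1}=v_kw_k+R_k^*(v\mu)+b_k .$$
Since $w_{k+1}-w_k=R_k^*\mu$, they are equivalent to
$$z_k(y)=\frac1{w_{k+1}(y)}\Big(b_k(y)+\int R_k(x,y)\,[v(x)-v_k(y)]\,d\mu(x)\Big).$$
When $d(x,y)\le C\delta_k$, the difference in square brackets is $O(\delta_k^{1/2}\|z\|_*)$. Its Lipschitz constant in $y$ is $O(\delta_k^{-1/2}\|z\|_*)$. By (4.7) and (4.8), the right side therefore has $\|\cdot\|_k$ norm at most $(M+C\varepsilon\|z\|_*)\delta_k^{1/2}$. The contraction principle gives a solution with $\|z\|_*\le2M$.

Summing the imposed equations, we find
$$\int fv_kw_k\,dx=\sum_{j<k}\Big(\int(R_jf)\,v\,d\mu+\int fb_j\,dx\Big).$$
Letting $k\to\infty$ gives (4.9). ∎

### 4.4. Kernel estimates

**Proposition 4.6.** Let $b$ be a bump of scale $k$ at $x\in B(x_0,3)$. There is a unique continuous function $b^\sharp$ such that
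$$\int b\,(I-R)^{-1}f\,dx=\int f\,b^\sharp\,d\mu\tag{4.10}$$
for all $f\in C^\beta$ and all admissible $\beta$. It satisfies $[b^\sharp]_{1/2}\le C\delta_k^{-1/2}/\mu_k(x)$. For $y\in B(x_0,3)$ and $d=d(x,y)$,
$$|b^\sharp(y)|\le C_\beta\,\frac{(1+d/\delta_k)^{-\beta}}{\mu(B(x,d+\delta_k))}.\tag{4.11}$$

*Proof.* By (4.7) and (4.8), $\|b/w_{k+1}\|_k\le C/\mu_k(x)$. Apply Lemma 4.5 with $b_k=b$ and all other sources zero. This gives $b^\sharp$ and the Hölder bound. It also gives $|b^\sharp|\le C/\mu_0(x)$ when $k=0$.

When $k\ge1$, take $f=\vartheta$ in (4.10), with $\vartheta$ as in the proof of Proposition 4.4. Since $\int b=0$,
$$\Big|\int\vartheta\, b^\sharp\,d\mu\Big|\le C\delta_k^{\beta_0}\|\vartheta\|_{C^{\beta_0}}\le C .$$
Combining this with the Hölder bound, we have in both cases
$$|b^\sharp(y)|\le C(1+d/\delta_k)^{1/2}/\mu_k(x)\qquad(y\in\mathcal M).\tag{4.12}$$
This proves (4.11) if $d\le4A_1\delta_k$.

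Suppose now that $d>4A_1\delta_k$, so that $k\ge1$. Let $f\in C^\beta$ be supported in $B(y,d/2)$, with $\int|f|\,d\mu\le1$. Put $\Phi=(I-R)^{-1}f$ and $W(s)=[\Phi]_{\beta,B(x,s)}$, which is finite. On $B(x,d/2)$ we have $\Phi=\sum_jR_j\Phi$.

Apply (4.10) and (4.12) to the bumps formed from $R_j$. Since $\lambda_j(t)\le C(t/\delta_j)^\beta$ for $t\le\delta_j$, we get
$$[R_j\Phi]_{\beta,B(x,d/2)}\le C\delta_j^{-\beta}\,\frac{(1+d/\delta_j)^\kappa}{\mu(B(x,d))},$$
where $\kappa$ depends only on the doubling constant of $\mu$. Use this for $j\le l$ and Lemma 4.2 for $j>l$. With $\bar\varepsilon_l=\sup_{j>l}\varepsilon_j$, we obtain
$$W(s)\le C_\beta\bar\varepsilon_l\,W(s+A_1\delta_l)+C_\beta\Big(\frac d{\delta_l}\Big)^{\kappa+1}\frac{d^{-\beta}}{\mu(B(x,d))}$$
whenever $s+A_1\delta_l\le d/2$.

Let $l_0$ be the least index such that $A_1\delta_{l_0}\le d/8$ and $C_\beta\bar\varepsilon_{l_0}\le2^{-\kappa-2}$. Then $d/\delta_{l_0}$ is bounded by a constant independent of $x$ and $y$. Iterate the inequality with $l=l_0,l_0+1,\dots$, starting from $s=d/4$. The radii stay below $d/2$, and the resulting series is geometric. Thus
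$$W(d/4)\le C_\beta\, d^{-\beta}/\mu(B(x,d)).$$
Since $\int b=0$, it follows that
$$\Big|\int f\,b^\sharp\,d\mu\Big|=\Big|\int b\,\Phi\,dx\Big|\le C\delta_k^\beta W(d/4)\le C_\beta\frac{(\delta_k/d)^\beta}{\mu(B(x,d))}.$$
Letting $f$ concentrate at $y$ gives (4.11). ∎

## 5. The fundamental solution and local solvability of $L$

We state the results in the original units, with $U=B(x_0,\rho/2)$ and $\phi_j$ as in (1.1).

**Theorem 5.1 (Fundamental solution and local solvability).** Let Assumptions H hold and let $x_0\in\Omega$. There are $\rho>0$, a doubling measure $\mu$ near $x_0$, and a function $\gamma>0$ defined off the diagonal of $U\times U$, such that the following hold for every admissible $\beta$.

(i) The derivatives $X_I\gamma$, $|I|\le2$, exist and are jointly continuous for $x\ne y$. There $L\gamma(\cdot,y)=0$ and
$$|X_I\gamma(x,y)|\le C\phi_{2-|I|}(x,y).\tag{5.1}$$
Moreover $\phi_0(x,y)\le C/\mu(B(x,d(x,y)))$, so (1.2) holds.

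(ii) If $|I|\le2$ and $2d(x,x')\le d(x,y)$, then
$$|X_I\gamma(x,y)-X_I\gamma(x',y)|\le C_\beta\Big(\frac{d(x,x')}{d(x,y)}\Big)^\beta\phi_{2-|I|}(x,y).\tag{5.2}$$

(iii) For $f\in C_X^\beta(U)$, the function $u=-\int_U\gamma(\cdot,y)f(y)\,d\mu(y)$ solves $Lu=f$ in $U$. It is nonnegative if $f\le0$. For every $U'\Subset U$,
$$\|u\|_{C_X^{2,\beta}(U')}\le C_{\beta,U'}\|f\|_{C_X^\beta(U)} .$$
There is also a solution whose $C_X^{2,\beta}$ norm on all of $U$ is at most $C_\beta\|f\|_{C_X^\beta(U)}$.

*Proof.* We again use units of $\rho$. Let $\mathcal G=P(I-R)^{-1}$. It maps $C^\beta$ boundedly into $C_X^{2,\beta}(B(x_0,1))$, and by (4.6),
$$L\mathcal Gf=-f\qquad\text{on }B(x_0,1).\tag{5.3}$$
Every $f\in C_X^\beta(U)$ extends to $\mathcal M$ with the same norm. This proves the last assertion of (iii).

*The kernel.* For $x\in B(x_0,1)$ let $g_k(x,\cdot)=P_k(x,\cdot)^\sharp$. By Proposition 4.6, the functions $(X_IP_k(x,\cdot))^\sharp(y)$ are jointly continuous. They equal $X_Ig_k(x,y)$, as one sees by integrating along an integral curve and testing with (4.10).

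Let $y\in B(x_0,1)$, $d=d(x,y)$ and $j=2-|I|$. By (4.11),
$$|X_Ig_k(x,y)|\le \Xi_k:=C_\beta\,\delta_k^j\,\frac{(1+d/\delta_k)^{-\beta}}{\mu(B(x,d+\delta_k))}.$$
Hence $\gamma_0=\sum_kg_k$ converges, with these derivatives, locally uniformly off the diagonal. For $x,y\in U$, the terms with $\delta_k\ge d$ sum to at most $C\phi_j$. The others sum to at most $Cd^j/\mu(B(x,d))\le C\phi_j$. This gives (5.1) for $\gamma_0$. The bound on $\phi_0$ follows from reverse doubling.

Let $t=d(x,x')\le d/2$. For $\delta_k\ge t$, apply (4.11) to the differences of rows of $X_IP_k$. For $\delta_k<t$, bound the two terms separately. We get
$$|X_I\gamma_0(x,y)-X_I\gamma_0(x',y)|\le C\sum_k\min\{1,\lambda_k(t)\}\,\Xi_k .$$
For $\delta_k\ge d$ we use $\lambda_k(t)\le C(t/d)^\beta$. For the remaining terms,
$$\sum_{\delta_k<d}\min\{1,\lambda_k(t)\}\Big(\frac{\delta_k}d\Big)^\beta\le C_\beta\Big[\Big(\frac td\Big)^\beta+t^\alpha\log^2\frac2d\Big]\le C_\beta\Big(\frac td\Big)^\beta .$$
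This gives (5.2) for $\gamma_0$.

By (4.11), $\sum_k\int_U|g_k(x,\cdot)|\,d\mu<\infty$. So (4.10) yields
$$\mathcal Gf(x)=\int\gamma_0(x,y)f(y)\,d\mu(y)\tag{5.4}$$
for $f\in C^\beta$ supported in $U$. Taking $f$ supported away from $x$ and using (5.3), we get $L\gamma_0(\cdot,y)=0$ off the pole.

*Positivity.* At an interior minimum of a function $g$ with continuous derivatives of weight at most two, we have $X_0g=0$ and $X_i^2g\ge0$, by restriction to integral curves. Thus $Lg\ge0$ there. Since $L\mathcal G1=-1$, adding small multiples of $\mathcal G1$ gives the minimum principle for $Lg\le0$ on $B(x_0,3/4)$.

Let $f\ge0$ be supported in $U$. On the boundary of $B(x_0,3/4)$ the kernel bounds give $|\mathcal Gf|\le C_0\int f\,d\mu$. Hence $\mathcal Gf\ge-C_0\int f\,d\mu$ inside, and so $\gamma_0\ge-C_0$ on $U\times U$. Put $\gamma=\gamma_0+C_0+1$. Since $\phi_2\ge c$, assertions (i) and (ii) hold for $\gamma$.

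*Proof of (iii).* Write $f=\vartheta f+(1-\vartheta)f$, where $\vartheta$ is a $d$-Lipschitz cutoff with compact support in $U$, equal to one near $\overline{U'}$. By (5.4), the first part contributes $-\mathcal G(\vartheta f)$ plus a constant. The second part can be differentiated under the integral sign near $U'$. By (i) and (ii), it contributes a solution of the homogeneous equation with $C_X^{2,\beta}(U')$ norm at most $C\sup|f|$. ∎

**Theorem 5.2 (Lebesgue measure).** The measure $\mu$ always satisfies
$$\Big|\log\frac{\mu(B(x,t))}{|B(x,t)|}\Big|\le C+C\int_t^1\frac{\omega(s)}s\,ds\qquad(x\in U,\ t\le\rho).\tag{5.5}$$
Suppose that (a) $\omega$ satisfies (1.3), or (b) $X_0,\dots,X_n$ are Lipschitz in the Euclidean sense. Then $\mu=w\,dx$ with $w$ continuous and positive. Consequently Theorem 5.1 holds with Lebesgue measure in place of $\mu$ and $\gamma(x,y)w(y)$ in place of $\gamma$.

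*Proof.* Estimate (5.5) follows from (4.5) and (4.7). In case (a) we have $\sum\varepsilon_k<\infty$, so $\log w_k$ converges uniformly, and the claim follows.

In case (b), the fields have bounded divergence and the functions $X_iP_k(\cdot,y)$ are Lipschitz. Integrating (4.6) by parts gives
$$\int_{\mathcal M}(f-Rf)\,dx=\int_{\mathcal M}(1-\chi)f\,dx+\sum_k\int fb_k\,dx,$$
where
$$b_k(y)=\int\Big[\sum_{i\ge1}\operatorname{div}(\chi X_i)\,X_iP_k(x,y)+\operatorname{div}(\chi X_0)\,P_k(x,y)\Big]dx .$$
We have $\|b_k\|_k\le C\delta_k$ and $w_k\ge(3/4)^k$. Since $4/3<\sqrt2$, Lemma 4.5 applies, with $1-\chi$ added to $b_0$. As $I-R$ is onto, it gives $dx=v\,d\mu$ with $0\le v\in C^{1/2}$.

If $v(y)=0$, then
$$V_k(y)\le C\delta_k^{1/2}\mu_k(y)\le C2^{-k/2}(5/4)^kV_k(y),$$
which is impossible for large $k$. So $v>0$, and we take $w=1/v$. ∎

**Corollary 5.3.** Let Hörmander's condition of step $r$ hold, and assume one of the following:

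* $r\ge3$, $X_1,\dots,X_n\in C^{r-1}$ and $X_0\in C^{r-2}$;
* $r=2$, $X_1,\dots,X_n\in C^{1,\alpha}$ and $X_0\in C^{0,\alpha}$.

Then Theorem 5.1 holds with Lebesgue measure. Under Assumptions A of [BBMP] it holds for every $\beta\in(0,1)$, and in addition
$$\int\gamma(x,y)L^*\psi(x)\,dx=-\psi(y)\qquad(\psi\in C_0^\infty(U),\ y\in U).$$

*Proof.* The function $X_I\iota$ is of class $C^{r-|I|}$, or $C^{2-|I|,\alpha}$ in the second case. So Assumptions H hold locally. Apply Theorem 5.2(b) in the first case and Theorem 5.2(a) in the second.

Under Assumptions A, $L^*\psi$ is bounded. The function $\mathcal Gf$ is a uniform limit of smooth functions whose images under $L$ converge uniformly. Hence $\int\mathcal Gf\,L^*\psi\,dx=-\int f\psi\,dx$. By (5.4) and Fubini's theorem, the stated identity holds for almost every $y$. Both sides are continuous in $y$, by Theorem 5.1(i). ∎

## 6. Appendix. Examples and sharpness of the assumptions

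In the plane with coordinates $(x,y)$, let $\varrho=(x^{2r}+y^2)^{1/(2r)}$. Call $f$ a *symbol of order $k$* if it is smooth in a punctured neighborhood of the origin and
$$|\partial_x^i\partial_y^jf|\le C_{ij}\,\omega(\varrho)\,\varrho^{k-i-rj}\qquad(i,j\ge0).$$
For $k\ge0$ we extend $f$ by $f(0)=0$.

**Lemma 6.1.** Let $a$ and $g$ be symbols of orders $r-1$ and $r-2$, and let
$$X_1=\partial_x,\qquad X_2=(x^{r-1}+a)\,\partial_y,\qquad X_0=g\,\partial_y .$$
Then, near the origin, $\iota\in\mathcal C^{r,\omega}$ and Hörmander's condition of step $r$ holds.

*Proof.* Off the origin, $X_i$ lowers the order of a symbol by $p_i$. For $1\le|I|\le r$, the function $X_Ix$ is constant, and $X_Iy$ is a multiple of $x^{r-|I|}$ plus a symbol of order $r-|I|$.

Since $X_i(\varrho^{p_i})$ is bounded, $\varrho$ changes by at most $Cs$ along a path of length $s$. So a symbol of order at least $p_i$ is $o(|t|)$ along every integral curve of $X_i$ starting at the origin. The derivatives above therefore exist at the origin too, and they are continuous.

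It remains to check (2.1) for symbols of order $0$ and (2.2) for symbols of order $1$. Consider a path of length $s$. If $\varrho\le C's$ at its starting point, with $C'$ a large constant, use the size bounds. Otherwise $\varrho$ stays comparable to its initial value. Then use the derivative bounds and the fact that $\omega(t)/t$ is nonincreasing.

Finally, $(\operatorname{ad}X_1)^{r-1}X_2$ equals $(r-1)!\,\partial_y$ at the origin. ∎

**Example 6.2 (Non-Lipschitz fields of any step).** Take $\omega(t)=t^{1/2}$, $a=\varrho^{r-1/2}$ and $g=0$. On the line $x=0$ we have $X_2=|y|^{1-1/(2r)}\partial_y$. This field is not Lipschitz, and it has infinitely many integral curves through the origin. Nevertheless Theorem 5.1 holds with Lebesgue measure.

**Theorem 6.3 (The Dini condition is sharp).** Let $r\ge3$, and let $\omega$ be a modulus for which (1.3) fails. There are fields in the plane, smooth outside the origin and satisfying Assumptions H with this $\omega$, that have the following property. On no neighborhood $U$ of the origin is there a kernel $\gamma$, locally bounded off the diagonal, such that $u=-\int\gamma(\cdot,z)f(z)\,dz$ solves $Lu=f$ for every $f\in C_0^\infty(U\setminus\{0\})$.

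*Proof.* Average $\omega(st)$ over $s\in(1,2)$ against a smooth, compactly supported probability density. This gives $\omega_1\simeq\omega$ with $|t^j\omega_1^{(j)}(t)|\le C_j\omega(t)$. Put
$$W=\exp\int_\varrho^1\frac{\omega_1(t)}t\,dt,\qquad L_0=\partial_x^2+x^{2r-2}\partial_y^2,$$
$$w=\partial_y(yW),\qquad g=\frac{L_0(yW)}{w}.$$
Then $w/W-1$ is a symbol of order $0$, and $L_0(yW)/W$ is a symbol of order $r-2$. So near the origin $w\simeq W$, and $g$ is a symbol of order $r-2$. Also $W\to\infty$ at the origin, while $W\le C\varrho^{-1/2}$.

By Lemma 6.1 with $a=0$, the operator $L=L_0+g\,\partial_y$ satisfies Assumptions H. Since $\partial_y$ commutes with $L_0$, off the origin we have
$$L^*w=L_0w-\partial_y(gw)=\partial_y\big(L_0(yW)-gw\big)=0 .$$

Suppose that $\gamma$ exists. Take $\chi\in C_0^\infty(U)$ with small support, equal to one near the closure of a neighborhood $U_1$ of the origin. Let $f\in C_0^\infty(U_1\setminus\{0\})$. Then $u$ is bounded near the origin, and $|u|\le C\|f\|_{L^1}$ on the support of $\nabla\chi$.

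Test $Lu=f$ against $w\chi\,\psi(\varrho/s)$, where $\psi$ is smooth, vanishes on $[0,1]$, and equals one on $[2,\infty)$. The region $\varrho\simeq s$ has area $O(s^{r+1})$, so it contributes $O(s^{-1/2}s^{-2}s^{r+1})$. This tends to zero with $s$. We are left with
$$\Big|\int fw\Big|\le C\|f\|_{L^1},$$
with $C$ independent of $f$. Thus $w$ is bounded on $U_1$, a contradiction. ∎

**Example 6.4 (The range of $\beta$).** On the line, let $X_1=\partial_x$ and $X_0=b(x)\partial_x$ with $b$ continuous, and take $r=2$. Here $d\simeq|x-y|$. If $Lu=1$ on an interval, then $u'\ne0$ on some subinterval, and there $b=X_0u/u'$. So $u\in C_X^{2,\beta}$ forces $b\in C^\beta$ on that subinterval.

For $\alpha<1$, choose a Weierstrass function $b\in C^\alpha$ that has no better Hölder regularity on any interval. Then local $C_X^{2,\beta}$ solvability fails for every $\beta>\alpha$. If $b$ is continuous and Hölder continuous on no interval, it fails for every $\beta>0$. The exponent $\beta=1$ is excluded already for the Laplacian.

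## References

[ASV] L. Ambrosio, F. Serra Cassano, D. Vittone, Intrinsic regular hypersurfaces in Heisenberg groups, *J. Geom. Anal.* 16 (2006).

[Ba] P. Bauman, Positive solutions of elliptic equations in nondivergence form and their adjoints, *Ark. Mat.* 22 (1984).

[BBMP] M. Bramanti, L. Brandolini, M. Manfredini, M. Pedroni, Fundamental solutions and local solvability for nonsmooth Hörmander's operators, *Mem. Amer. Math. Soc.* 249 (2017), no. 1182; arXiv:1305.3398.

[BBP1] M. Bramanti, L. Brandolini, M. Pedroni, Basic properties of nonsmooth Hörmander's vector fields and Poincaré's inequality, *Forum Math.* 25 (2013); arXiv:0809.2872.

[BBP2] M. Bramanti, L. Brandolini, M. Pedroni, On the lifting and approximation theorem for nonsmooth vector fields, *Indiana Univ. Math. J.* 59 (2010); arXiv:1002.1331.

[BZ] M. Bramanti, M. Zhu, $L^p$ and Schauder estimates for nonvariational operators structured on Hörmander vector fields with drift, *Anal. PDE* 6 (2013).

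[CHM] P.-É. Chaudru de Raynal, I. Honoré, S. Menozzi, Sharp Schauder estimates for some degenerate Kolmogorov equations, arXiv:1810.12227.

[CM] P.-É. Chaudru de Raynal, S. Menozzi, Regularization effects of a noise propagating through a chain of differential equations: an almost sharp result, arXiv:1710.03620.

[Ch] K.-T. Chen, Integration of paths, geometric invariants and a generalized Baker–Hausdorff formula, *Ann. of Math.* 65 (1957).

[CLM] G. Citti, E. Lanconelli, A. Montanari, Smoothness of Lipschitz continuous graphs with nonvanishing Levi curvature, *Acta Math.* 188 (2002).

[Es] L. Escauriaza, Bounds for the fundamental solution of elliptic and parabolic equations in nondivergence form, *Comm. Partial Differential Equations* 25 (2000).

[Fa] M. Faini, Non-divergence evolution operators modeled on Hörmander vector fields with Dini continuous coefficients, arXiv:2502.19073.

[FKP] R. Fefferman, C. Kenig, J. Pipher, The theory of weights and the Dirichlet problem for elliptic equations, *Ann. of Math.* 134 (1991).

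[Fo] G. B. Folland, Subelliptic estimates and function spaces on nilpotent Lie groups, *Ark. Mat.* 13 (1975).

[HK] S. Hwang, S. Kim, Green's function for second order elliptic equations in non-divergence form, arXiv:1712.02160.

[Le] P. G. Lemarié, Continuité sur les espaces de Besov des opérateurs définis par des intégrales singulières, *Ann. Inst. Fourier* 35 (1985).

[Ma] M. Manfredini, Fundamental solutions for sum of squares of vector fields operators with $C^{1,\alpha}$ coefficients, *Forum Math.* 24 (2012), 973–1011.

[MM] A. Montanari, D. Morbidelli, Generalized Jacobi identities and ball-box theorem for horizontally regular vector fields, arXiv:1201.5209.

[NSW] A. Nagel, E. M. Stein, S. Wainger, Balls and metrics defined by vector fields I: Basic properties, *Acta Math.* 155 (1985).

[PPP] S. Pagliarani, A. Pascucci, M. Pignotti, Intrinsic Taylor formula for Kolmogorov-type homogeneous groups, arXiv:1501.03050.

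[RS] L. P. Rothschild, E. M. Stein, Hypoelliptic differential operators and nilpotent groups, *Acta Math.* 137 (1976).

[SC] A. Sánchez-Calle, Fundamental solutions and geometry of the sum of squares of vector fields, *Invent. Math.* 78 (1984).
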